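\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The insulated problem with arbitrarily many inclusions]{Optimal gradient estimates for the insulated conductivity problem with arbitrarily many inclusions}
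\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the insulated conductivity problem in dimensions $n\ge3$ for a composite with arbitrarily many inclusions of size $\rho$, which may come arbitrarily close to each other and to the outer boundary. For every arrangement of smooth inclusions whose exteriors have vanishing first cohomology, we prove a Harnack inequality and a H\"older estimate above the scale $\rho$. The constants are independent of the number of inclusions and of all the gaps. No convexity is needed, but the topological condition cannot be dropped: both estimates fail for solid tori, and for discs in the plane. We then prescribe Neumann data on the outer boundary, assuming that the inclusions next to it are uniformly convex. For periodic arrangements the gradient is bounded by $C(\rho/\varepsilon)^{1/2}$, where $\varepsilon$ is the smallest gap, and this is optimal in both parameters. For random arrangements with finite range of dependence, the same pointwise bound holds with a random constant having stretched exponential tails. No separation or moment condition is imposed on the gaps.
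\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the electric field in a conductor that is densely filled with small insulators. Let $D\subset\R^n$ be a bounded $C^3$ domain, let $K_1,\dots,K_N\subset D$ be disjoint compact inclusions, and let $\Omega=D\setminus\bigcup_iK_i$ be the matrix. Given a current $\phi\in C^\alpha(\partial D)$ with $\int_{\partial D}\phi=0$, the voltage potential solves
\begin{equation}\label{main}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial K_i,\quad i=1,\dots,N,\\
\partial_\nu u=\phi&\text{on }\partial D.
\end{cases}
\end{equation}
The inclusions have size of order $\rho$, so that $N$ may be of order $\rho^{-n}$. The smallest gap $\varepsilon$, between two inclusions or between an inclusion and $\partial D$, may be arbitrarily small compared with $\rho$. To control the field in such a material, one needs estimates for $\nabla u$ whose constants depend neither on $N$ nor on $\varepsilon$.

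At finite contrast such estimates are known. Following the computations of Babu\v{s}ka et al.\ \cite{BASL} and the work of Bonnetier and Vogelius \cite{BV}, Li and Vogelius \cite{LV} bounded the gradient independently of the gaps. Li and Nirenberg \cite{LN} extended this to systems. By combining it with the theory of Avellaneda and Lin \cite{AL}, they also obtained a bound for periodic composites that is independent of the period.

For insulators the gradient blows up as $\varepsilon\to0$, and the theory has concentrated on a single gap. In the plane the rate is $\varepsilon^{-1/2}$ \cite{AKL,AKLLL}. Bao, Li and Yin \cite{BLY} proved this upper bound in every dimension for a fixed number of strictly convex inclusions. It was improved by Li and Yang \cite{LY} for $n\ge3$ and by Weinkove \cite{W} for $n\ge4$. The optimal interior exponents were found by Dong, Li and Yang \cite{DLY,DLY2}; see also \cite{LZ2} and the survey \cite{DY}. Li and Zhao \cite{LZ} treated \eqref{main} with $N=1$. They showed that a strictly convex inclusion approaching $\partial D$ produces the rate $\varepsilon^{-1/2}$ for all $n\ge3$. The local estimates in these papers bound the field in a gap by the oscillation of $u$ around it. They do not say how large this oscillation is when the current has to pass between $\rho^{-n}$ other inclusions.

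That question belongs to large-scale regularity theory. For perforated and high-contrast media, uniform estimates are available when the inclusions are uniformly separated; see Shen \cite{S}, Fu and Jing \cite{FJ}, and Bella et al.\ \cite{BCCV}. Separation gives a bounded extension operator for $H^1(\Omega)$, but it excludes the regime $\varepsilon\ll\rho$ in which the field concentrates. Without separation there are qualitative homogenization theorems, notably those of Zhikov for packings of balls (see \cite{JKO}) and those of Heida \cite{H} under moment conditions on the geometry. We are not aware of earlier regularity estimates for \eqref{main} that are uniform in both $N$ and the gaps. Our objective is to prove such estimates, and there are three obstacles.

The first is that $\Omega$ has no uniform extension operator. For general shapes it does not even have a uniform Poincar\'e inequality, since a cup and a lid enclose an almost isolated pocket. We show that, under a topological condition on the individual inclusions, the region cut off by narrow gaps consists of pieces of size $O(\rho)$, and the rest of the matrix is uniformly locally connected. The maximum principle controls the pieces that are cut off. The result is a Sobolev inequality valid only for subsolutions, which is enough for Moser's method.

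The second obstacle is to homogenize, with a rate, in such a domain. We collapse the inclusions onto their contact graph by a Lipschitz map. When $n\ge3$, the cofactor matrix of this map provides bounded divergence-free currents which vanish on all the inclusions. With these currents we can run the subadditive method of Armstrong and Smart \cite{AS}, in the form developed in \cite{AKM}.

The third obstacle is that current is injected into the gaps along $\partial D$, where the potential is not uniformly bounded \cite{LZ}. We deal with this by a uniform trace inequality, and then apply the theorem of \cite{LZ} inside each of these gaps.

We now describe the domains precisely. Fix $\Lambda\ge2$. The inclusions are pairwise disjoint, each is the closure of a bounded domain, and they satisfy the following conditions.
\begin{itemize}
\item[(A1)] $\diam K_i\le\Lambda\rho$. The boundary $\partial K_i$ is connected, of class $C^3$, and satisfies the interior and exterior ball conditions with radius $\rho$.
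\item[(A2)] $H^1(\R^n\setminus K_i;\R)=0$, that is, every closed $1$-form on $\R^n\setminus K_i$ is exact.
\end{itemize}
The $C^3$ norms of the inclusions never enter our constants. For $n\ge3$, (A2) holds whenever $K_i$ is homeomorphic to a ball, by Alexander duality. For $n=3$ it says exactly that $\partial K_i$ has no handles. For $n=2$ it never holds. For estimates up to $\partial D$ we also assume:
\begin{itemize}
\item[(A3)] If $\dist(K_i,\partial D)\le\rho$, then $K_i$ is convex, with principal curvatures at least $1/(\Lambda\rho)$.
\end{itemize}
For the sharp estimates we assume statistical homogeneity:
\begin{itemize}
\item[(A4)] There are $b\ge1$ and a random family of inclusions in $\R^n$, satisfying (A1) and (A2) with $\rho=1$, whose matrix $\Omega^*$ has the following properties. Its law is invariant under translations by $b\Z^n$. The sets $\Omega^*\cap U$ and $\Omega^*\cap V$ are independent whenever $\dist(U,V)\ge b$. Finally, $\Omega$ coincides with $\rho\Omega^*$ in $\{x\in D:\dist(x,\partial D)>b\rho\}$.
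\end{itemize}
A deterministic $b\Z^n$-periodic family is a special case of (A4), which we call the \emph{periodic case}. In the layer next to $\partial D$ the arrangement is arbitrary.

Put $K_0=\R^n\setminus D$ and $d_i=\dist(\cdot,K_i)$ for $i\ge0$. The local gap width and the smallest gap are
$$
\delta(x)=\min\Big\{\rho,\ \min_{0\le i<j}\big(d_i(x)+d_j(x)\big)\Big\},\qquad \varepsilon=\inf_\Omega\delta .
$$
We write $\Omega_r(x)=\Omega\cap B_r(x)$ and $D_r(x)=D\cap B_r(x)$, omitting the center when it is clear. In the interior result below we take $D=\R^n$, omit the index $0$, and allow infinitely many inclusions. A constant is \emph{universal} if it depends only on $n$, $\Lambda$, and those of $\alpha$, $D$, $b$ that occur in the statement. The letters $c$, $C$, $C_0$, $\rho_0$, $\beta$, $\gamma$ denote positive universal constants.

Our first result holds for every arrangement.

\begin{theorem}\label{thmH}
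Let $n\ge3$ and assume \textup{(A1)} and \textup{(A2)}. There are $\beta\in(0,1)$, $C_0$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Let $R\ge C_0\rho$, and let $u\in H^1(\Omega_{4R})$ be harmonic with $\partial_\nu u=0$ on $B_{4R}\cap\partial\Omega$. If $u\ge0$, then
\begin{equation}\label{harnack}
\sup_{\Omega_R}u\le C\inf_{\Omega_R}u .
\end{equation}
For $u$ of any sign,
\begin{equation}\label{holder}
\osc_{\Omega_r}u\le C\Big(\frac rR\Big)^{\beta}\osc_{\Omega_{R}}u\quad\text{for }\rho\le r\le R,
\end{equation}
and
\begin{equation}\label{intgrad}
|\nabla u(x)|\le \frac{C}{\sqrt{\rho\,\delta(x)}}\Big(\frac\rho R\Big)^{\beta}\osc_{\Omega_{4R}}u\quad\text{for }x\in\Omega_R .
\end{equation}
\end{theorem}

We turn to \eqref{main}. From Proposition \ref{propL} through Theorem \ref{thmLow} we assume that $n\ge3$, $\alpha\in(1-2/n,1)$, $\rho\le\rho_0$, that (A1)--(A3) hold, and that $u$ solves \eqref{main}. We measure the field at the scale of the inclusions by
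$$
\mathcal M(x)=\Big(\rho^{-n}\int_{\Omega_{C_0\rho}(x)}|\nabla u|^2\Big)^{1/2}.
$$

\begin{prop}\label{propL}
For every $x\in\Omega$,
$$
|\nabla u(x)|\le C\Big(\frac{\rho}{\delta(x)}\Big)^{1/2}\big(\mathcal M(x)+\|\phi\|_{C^\alpha(\partial D)}\big).
$$
\end{prop}

\begin{prop}\label{propM}
\textup{(i)} We have $\|\nabla u\|_{L^2(\Omega)}\le C\|\phi\|_{L^\infty(\partial D)}$, and $\mathcal M\le C\rho^{\beta-1}\|\phi\|_{L^\infty(\partial D)}$ in $\Omega$.

\textup{(ii)} Assume also \textup{(A4)}. There is a random field $\mathcal X\ge1$, determined by $\Omega^*$, independent of $\rho$ and $\phi$, and constant on the cubes $z+[0,1)^n$, $z\in\Z^n$, such that
$\mathcal M(x)\le \mathcal X(x/\rho)\|\phi\|_{C^\alpha(\partial D)}$ in $\Omega$ and
\begin{equation}\label{tail}
\PP\big(\mathcal X(y)>\lambda\big)\le C\exp(-c\lambda^{\gamma})\qquad\text{for }y\in\R^n,\ \lambda>0 .
\end{equation}
In the periodic case $\mathcal X\le C$.
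\end{prop}

Together these give the main gradient estimate.

\begin{theorem}\label{thmMain}
For every arrangement and every $x\in\Omega$,
$$
|\nabla u(x)|\le C\rho^{\beta-1}\Big(\frac\rho{\delta(x)}\Big)^{1/2}\|\phi\|_{C^\alpha(\partial D)} .
$$
Under \textup{(A4)},
\begin{equation}\label{sharp}
|\nabla u(x)|\le C\,\mathcal X(x/\rho)\Big(\frac\rho{\delta(x)}\Big)^{1/2}\|\phi\|_{C^\alpha(\partial D)} .
\end{equation}
In particular, in the periodic case,
\begin{equation}\label{per}
\|\nabla u\|_{L^\infty(\Omega)}\le C\Big(\frac\rho\varepsilon\Big)^{1/2}\|\phi\|_{C^\alpha(\partial D)} .
\end{equation}
In the random case \eqref{per} holds, with $C|\ln\rho|^{1/\gamma}$ in place of $C$, with probability at least $1-\rho$.
\end{theorem}

The proof also transfers finer two-body estimates to the whole composite. We state this for balls.

\begin{corollary}\label{corB}
In the periodic case, suppose that all the inclusions are balls. Let $\varepsilon_0$ be their smallest distance to $\partial D$ and $\varepsilon_1$ their smallest mutual distance. Then
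$$
\|\nabla u\|_{L^\infty(\Omega)}\le C\Big[1+\Big(\frac\rho{\varepsilon_0}\Big)^{1/2}+\Big(\frac\rho{\varepsilon_1}\Big)^{(1-\tau_n)/2}\Big]\|\phi\|_{C^\alpha(\partial D)},
$$
where $\tau_n=\frac12\big(-(n-1)+\sqrt{(n-1)^2+4(n-2)}\big)$ is the exponent of \cite{DLY}.
\end{corollary}

The bound \eqref{per} is optimal in both $\rho$ and $\varepsilon$. For $N=1$ a lower bound of this order was obtained in \cite{LZ}.

\begin{theorem}\label{thmLow}
Suppose that $\varepsilon_j=\dist(K_j,\partial D)\le c\rho$ is attained at $z\in\partial D$, and that $(\rho\varepsilon_j)^{\alpha/2}[\phi]_{C^\alpha}\le c|\phi(z)|$. Then
$$
\|\nabla u\|_{L^\infty(\Omega_\rho(z))}\ge c\,|\phi(z)|\Big(\frac{\rho}{\varepsilon_j}\Big)^{1/2}.
$$
\end{theorem}

Finally, the topological hypothesis cannot be removed.

\begin{theorem}\label{thmTor}
For each $n\ge2$, both \eqref{harnack} and \eqref{holder} fail if \textup{(A2)} is omitted, whatever the constants. They fail for congruent round solid tori $\mathbb S^{n-2}\times \overline{B^2}$ if $n\ge3$, and for congruent discs if $n=2$.
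\end{theorem}

The paper is organized as follows. Section \ref{sec2} describes the geometry of the matrix and constructs an averaging operator. Theorem \ref{thmH} is proved in Section \ref{sec3}, together with its version at $\partial D$. Sections \ref{sec4} and \ref{sec5} prove Propositions \ref{propL} and \ref{propM}. In Section \ref{sec6} we deduce Theorem \ref{thmMain}, Corollary \ref{corB} and Theorem \ref{thmLow}. The counterexample is given in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

From now on we replace $u(x)$ by $u(\rho x)/\rho$, keeping the same names for the dilated sets. The radius in (A1) becomes $1$, and the size of the gradient is unchanged. If $D$ is bounded, the dilated domain satisfies both ball conditions with radius $10^3R_1$, where $R_1=c/\rho$. By the choice of $\rho_0$, the number $R_1$ is as large as we wish. If $D=\R^n$, put $R_1=\infty$. For $x\in\overline D$ and $r\le10R_1$, the set $D_r(x)$ is star-shaped with respect to a ball of radius $r/8$. The Poincar\'e, Sobolev and trace inequalities therefore hold on it with uniform scale-invariant constants. This section and the next use only (A1) and (A2).

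A \emph{homogeneous solution} in $\Omega_r(x)$ is a function $v\in H^1(\Omega_r(x))$ such that $\int\nabla v\cdot\nabla\psi=0$ for all $\psi\in H^1(\Omega)$ vanishing outside a compact subset of $B_r(x)$. Thus its Neumann data vanish on $\partial D$ as well, and it is $C^2$ in $\overline\Omega\cap B_r(x)$. A \emph{subsolution} is an $H^1$ function, locally Lipschitz in $\overline\Omega\cap B_r(x)$, with $\int\nabla v\cdot\nabla\psi\le0$ for all such $\psi\ge0$. Caccioppoli's inequality for solutions and nonnegative subsolutions holds with a constant that does not depend on $\Omega$.

\subsection{Necks, traps and the backbone}

By the ball conditions, $d_i$ is $C^2$ in $\{0<d_i\le1/2\}$, up to $\partial K_i$. Its Hessian has norm at most $2$ there, and at most $1$ on $\partial K_i$.

\begin{lemma}\label{lemgeo}
\textup{(a)} No point is within distance $1/7$ of three of the sets $K_i$, $i\ge0$.

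\textup{(b)} If $i\ne j$ and $h=d_i+d_j$, then $|\nabla h|^2\le4h$ on $\overline\Omega\cap\{h\le1/2\}$.
\end{lemma}

\begin{proof}
Each $K_i$ is a union of closed unit balls. If $x$ violated (a), there would be three centers $c_1,c_2,c_3$ within distance $8/7$ of $x$ and at mutual distances at least $2$. This gives the contradiction
$12\le\sum_{k<l}|c_k-c_l|^2\le3\sum_k|c_k-x|^2\le 9(8/7)^2<12$.

For (b), the points $c_k=x-(1+d_k)\nabla d_k$, $k=i,j$, are centers of unit balls in $K_i$ and $K_j$. Hence
$$
4\le|c_i-c_j|^2=(2+h)^2-(1+d_i)(1+d_j)|\nabla h|^2,
$$
and so $|\nabla h|^2\le h(4+h)/(1+h)\le4h$.
\end{proof}

Fix a universal $t\in(0,1/400]$; it will be taken sufficiently small in Section \ref{sec4}. Put $L=\Lambda+1$. For a pair $e=\{i,j\}$ of distinct indices, define the \emph{neck}
$$
N_e=\{x\in\overline\Omega: d_i(x)+d_j(x)\le t\}.
$$
We only consider pairs with $N_e\neq\emptyset$. By Lemma \ref{lemgeo}(a), the necks are disjoint compact sets, and $N_e$ does not meet $K_k$ for $k\notin e$. By Lemma \ref{lemgeo}(b), $\nabla d_i\cdot\nabla d_j<0$ on $N_e$. When a point of $N_e$ moves straight towards its nearest point on $K_i$, therefore, $d_j$ increases while $d_i+d_j$ does not. Consequently:
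\begin{equation}\label{segment}
\begin{gathered}
\text{for $k\in e$, every point of $N_e\cap\Omega$ is joined to $K_k$ by a segment in $N_e$}\\
\text{which lies in $\Omega$ except for its endpoint on $\partial K_k$.}
\end{gathered}
\end{equation}

Choose $z_e\in N_e$, with $z_e\in\partial D$ if $0\in e$. The ball $B_e=B_L(z_e)$ contains $N_e$ and each $K_k$ with $k\in e\setminus\{0\}$. Put $U_e=\R^n\setminus(K_i\cup K_j)$. The set $U_e\setminus\overline{B_e}$ equals $\R^n\setminus\overline{B_e}$ or $D\setminus\overline{B_e}$, so it is connected. Let $O_e$ be the component of $U_e\setminus N_e$ that contains it. We define the \emph{trap} of $e$ and the \emph{backbone} by
$$
P_e=\Omega\setminus O_e\subset\overline{B_e},\qquad G=\Omega\setminus\bigcup_eP_e .
$$
The traps form a locally finite family of relatively closed subsets of $\Omega$, so $G$ is open. We write $\partial_\Omega P$ for the boundary of $P$ relative to $\Omega$.

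Since each $\partial K_i$ is connected, a path in $D$ with endpoints in $\Omega$ can be rerouted through thin collars of the inclusions it meets. The new path lies in $\Omega$, within distance $L$ of the old one. In particular $\Omega$ is connected.

\begin{lemma}\label{lemtrap}
Every $x\in\Omega\setminus G$ lies in a trap $P$ with $\emptyset\ne\partial_\Omega P\subset\overline G$.
\end{lemma}

\begin{proof}
Let $P_e$ be maximal under inclusion among the finitely many traps containing $x$. Its relative boundary is nonempty because $\Omega$ is connected. Let $y\in\partial_\Omega P_e$. The components of $U_e\setminus N_e$ are open, so $y\in N_e$.

Suppose that $y\in P_{e'}$ for some $e'\ne e$. Then $y$ belongs to a component $W\ne O_{e'}$ of $U_{e'}\setminus N_{e'}$, and $W\subset\overline{B_{e'}}$. Let $k\in e\setminus e'$. We have $K_k\subset U_{e'}\setminus N_{e'}$, and $K_k$ meets $W$ by \eqref{segment}. If $k=0$, then $W$ contains an exterior ball of $D$ of radius $R_1$, which is impossible. So $k\geq1$, and $K_k\subset W$ by connectedness. Using \eqref{segment} again, we find $N_e\cap\Omega\subset W$.

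It follows that $O_{e'}\subset U_e\setminus N_e$. This set is connected and is not contained in $\overline{B_e}$, so $O_{e'}\subset O_e$. Thus $P_e\subset P_{e'}$, and maximality gives equality. But $y$ is an interior point of $P_{e'}$, a contradiction.

Hence $y$ lies in no other trap, and all points of $\Omega\cap O_e$ close to $y$ belong to $G$.
\end{proof}

In particular, every point of $\overline D$ is within distance $3L$ of $\overline G$. We shall combine Lemma \ref{lemtrap} with the maximum principle
\begin{equation}\label{mp}
\sup_Pv\le\sup_{\partial_\Omega P}v,
\end{equation}
valid when $v$ is a subsolution near $\overline P$. To prove it, let $M$ be the right-hand side and use the test function $(v-M)_+\mathbf 1_P\in H^1(\Omega)$. Its gradient must vanish, so it is zero on the connected set $\Omega$.

The next lemma is the only place where (A2) is used. It is a localized form of the classical Phragm\'en--Brouwer separation property.

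\begin{lemma}\label{lemconn}
If $x,y\in G$ and $|x-y|\le r\le R_1$, then $x$ and $y$ are joined by a path in $\Omega_{2r+4L}(x)\setminus\bigcup_eN_e$.
\end{lemma}

\begin{proof}
We first show that a smooth closed $1$-form on $U_e$ which vanishes outside $B_e$ has a primitive which vanishes outside $\overline{B_e}$. If $U,V$ are open and $U\cup V=\R^n$, the Mayer--Vietoris sequence gives $H^1(U\cap V)\cong H^1(U)\oplus H^1(V)$. If $0\notin e$, apply this to the exteriors of the two inclusions. If $e=\{0,j\}$, apply it to $\R^n\setminus K_j$ and the star-shaped set $D_{2L}(z_e)$. In both cases (A2) gives a primitive on $U\cap V$. It is constant on the connected set $(U\cap V)\setminus\overline{B_e}$. We subtract this constant and, if $0\in e$, extend by zero.

Now put $R=2r+4L$, and join $x$ to $y$ by a piecewise smooth path $\Gamma$ in $\Omega_{2r+L}(x)$. Let $f$ be the indicator function of the component of $x$ in $\Omega_R(x)\setminus\bigcup_eN_e$. For each neck that meets $\overline{B_R(x)}$, fix two paths in $O_e$, leading from $x$ and from $y$ to the complement of $\overline{B_e}$. Choose $\chi_e\in C_c^\infty(B_e)$ equal to $1$ near $N_e$. We take the supports so close to the necks that they are pairwise disjoint, and that $\operatorname{supp}\chi_e$ misses these two paths and every $K_k$ with $k\notin e$.

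The function $\tilde f=(1-\sum_e\chi_e)f$ is smooth in $\Omega_R(x)$, and $\dd\tilde f=-\sum_ef\,\dd\chi_e$. If $\operatorname{supp}\chi_e$ meets $\Gamma$, then $B_e\subset B_R(x)$. The form $-f\,\dd\chi_e$, extended by zero, is then smooth and closed on $U_e$. Let $f_e$ be its primitive as above. It is constant along the two fixed paths, so $f_e(x)=f_e(y)=0$. Summing over these $e$,
$$
f(y)-f(x)=\int_\Gamma\dd\tilde f=\sum_e\big(f_e(y)-f_e(x)\big)=0 .\qedhere
$$
\end{proof}

\subsection{An averaging operator}

Call $a\in\overline\Omega$ \emph{thick} if $\delta(a)\ge t$. Points outside the necks are thick, and so are the points of $\overline G$. For thick $a$, the ball $B_{t/2}(a)$ meets at most one $K_i$. Hence the standard local estimates for the Neumann problem (Poincar\'e, trace, local boundedness, Harnack and $C^{1,\alpha}$) hold in $\Omega_{t/2}(a)$ with universal constants.

The following operator replaces the missing extension. A coarsening of this kind is used for percolation clusters in \cite{AD}.

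\begin{lemma}\label{lemT}
There are a universal $L_1\ge 20L$ and a linear operator $T$, taking functions on $\Omega$ to smooth functions on $\overline D$, with $T1=1$ and the following properties. For $x\in\overline D$, the restriction of $T\psi$ to $D_1(x)$ depends only on the values of $\psi$ in $\Omega_{L_1}(x)$. With
$$
\mu_\psi(x)=\|\nabla\psi\|_{L^2(\Omega_{L_1}(x))},
$$
we have
\begin{gather}
|T\psi(x)|\le C\|\psi\|_{L^2(\Omega_{L_1}(x))},\qquad \sup_{D_1(x)}|\nabla T\psi|\le C\mu_\psi(x),\label{T1}\\
\|\psi-T\psi(x)\|_{L^2(\Omega_{t/2}(a))}\le C\mu_\psi(x)\qquad\text{for }a\in\overline G\cap B_{10L}(x).\label{T2}
\end{gather}
If $v$ is a subsolution in $\Omega_{L_1}(x)$, then
\begin{equation}\label{T3}
\sup_{\Omega_{3L}(x)}v\le Tv(x)+C\mu_v(x).
\end{equation}
\end{lemma}

\begin{proof}
For thick $a$, let $\psi_a$ be the mean of $\psi$ over $\Omega_{t/4}(a)$. If $a,a'$ are thick and $|a-a'|\le t/4$, the Poincar\'e inequality gives $|\psi_a-\psi_{a'}|\le C\|\nabla\psi\|_{L^2(\Omega_{t/2}(a))}$. By Lemma \ref{lemconn}, two points $a,a'\in\overline G$ with $|a-a'|\le r$ are joined by a chain of thick points in $B_{2r+5L}(a)$ with steps at most $t/4$. In a shortest such chain, nonconsecutive points are more than $t/4$ apart. The number of its points is therefore bounded in terms of $r$, and
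\begin{equation}\label{chain}
|\psi_a-\psi_{a'}|\le C(r)\|\nabla\psi\|_{L^2(\Omega_{2r+6L}(a))}.
\end{equation}

Let $\{\chi(\cdot-z)\}_{z\in\Z^n}$ be a smooth partition of unity with $\operatorname{supp}\chi\subset B_n(0)$. For $z$ within distance $n$ of $D$, choose $a(z)\in\overline G$ with $|a(z)-z|\le3L+n$. Define
$$
T\psi=\sum_z\psi_{a(z)}\,\chi(\cdot-z).
$$
For $L_1$ large, \eqref{T1} and \eqref{T2} follow from \eqref{chain} and the local Poincar\'e inequality.

If $v$ is a subsolution, local boundedness and \eqref{T2} give $v\le Tv(x)+C\mu_v(x)$ on $\overline G\cap B_{10L}(x)$. Traps have diameter at most $2L$, so Lemma \ref{lemtrap} and \eqref{mp} extend this bound to $\Omega_{3L}(x)$.
\end{proof}

For homogeneous solutions, \eqref{T3} gives $|v-Tv|\le C\mu_v$ on $\Omega$. By Fubini's theorem, the $L^2$ norm of $\mu_\psi$ over a set is at most $C$ times the $L^2$ norm of $\nabla\psi$ over its $L_1$-neighborhood in $\Omega$. We use both facts repeatedly.

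\subsection{The gradient in a neck of arbitrary shape}

The next estimate was proved for strictly convex inclusions in \cite{BLY}. Our proof adapts the maximum principle argument given for balls by Weinkove \cite{W}.

\begin{lemma}\label{lemB}
Let $x\in\Omega$. If $x$ is thick, let $W=B_{t/2}(x)$. Otherwise let $W$ be the $t/2$-neighborhood of the neck containing $x$. If $v$ is harmonic in $\Omega\cap W$ and $\partial_\nu v=0$ on $\partial\Omega\cap W$, then
$$
|\nabla v(x)|\le C\delta(x)^{-1/2}\osc_{\Omega\cap W}v .
$$
\end{lemma}

\begin{proof}
For thick $x$ this is the standard estimate. Let $x\in N_e$, $e=\{i,j\}$, and normalize $0\le v\le1$. On $N_e$ we have $\delta=h:=d_i+d_j$. Put $w=h+3d_id_j$. Then $h\le w\le2h$ and $|\Delta w|\le C$, and $|\nabla w|^2\le Cw$ by Lemma \ref{lemgeo}(b). Hence
\begin{align*}
\Delta(w|\nabla v|^2)&=|\nabla v|^2\Delta w+4D^2v(\nabla w,\nabla v)+2w|D^2v|^2\\
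&\ge\Big(\Delta w-\frac{2|\nabla w|^2}{w}\Big)|\nabla v|^2\ge-C|\nabla v|^2 .
\end{align*}
So $Y=w|\nabla v|^2+Cv^2$ is subharmonic. Its maximum over $N_e$ is attained on $\{h=t\}$ or on $\partial\Omega\cap\{h<t\}$. Points of the first kind are thick, so $Y\le C$ there.

Suppose that the maximum is attained on $\partial K_i\cap\{h<t\}$, and let $\mathbf n=\nabla d_i$ be the normal pointing into $\Omega$. Differentiating $\nabla d_i\cdot\nabla v=0$ in the tangential direction $\nabla v$ gives
$$
\partial_{\mathbf n}|\nabla v|^2=-2D^2d_i(\nabla v,\nabla v)\ge-2|\nabla v|^2 .
$$
On $\partial K_i$ we also have $w=h>0$ and $\partial_{\mathbf n}w=1+\nabla d_i\cdot\nabla d_j+3h\ge3h$. Thus $0\ge\partial_{\mathbf n}Y\ge h|\nabla v|^2$ at the maximum point. So $\nabla v=0$ there, and again $Y\le C$.
\end{proof}

\section{Proof of Theorem \ref{thmH}}\label{sec3}

Here balls are centered at an arbitrary point of $\overline D$ and have radius at most $R_1$, so the results also hold at $\partial D$. We follow Moser's scheme \cite{M}, but the iteration has to stop at the scale of the inclusions.

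\begin{lemma}\label{lemMV}
If $R\ge C_0$ and $v\ge0$ is a subsolution in $\Omega_R$, then
$$
\sup_{\Omega_{R/2}}v\le C\Big(R^{-n}\int_{\Omega_R}v^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Put $\kappa=n/(n-2)$. Let $w\ge0$ be a subsolution in $\Omega_{r+s}$, where $2L_1\le s\le r$. By \eqref{T3}, $0\le w\le Tw+C\mu_w$ in $\Omega_r$. Both the $L^2$ norm and the $L^\infty$ norm of $\mu_w$ on $D_r$ are at most $C\|\nabla w\|_{L^2(\Omega_{r+L_1})}$, and hence so is its $L^{2\kappa}$ norm. We apply the Sobolev inequality to $Tw$ in $D_r$, then \eqref{T1}, then Caccioppoli's inequality. This gives
\begin{equation}\label{sob}
\|w\|_{L^{2\kappa}(\Omega_r)}\le C\|\nabla w\|_{L^2(\Omega_{r+L_1})}+\frac Cr\|w\|_{L^2(\Omega_{r+L_1})}\le\frac Cs\|w\|_{L^2(\Omega_{r+s})}.
\end{equation}

Let $r_k=R/2+2^{-k-1}R$, and let $K$ be the largest integer with $2^{-K-1}R\ge2L_1$. Apply \eqref{sob} to $w=v^{\kappa^k}$, with $r=r_{k+1}$ and $r+s=r_k$, for $0\le k<K$. Since $\prod_k(C2^k)^{\kappa^{-k}}$ converges, we obtain
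$$
\Big(R^{-n}\int_{\Omega_{R/2+2L_1}}v^p\Big)^{1/p}\le C\Big(R^{-n}\int_{\Omega_R}v^2\Big)^{1/2},\qquad p=2\kappa^K\ge cR^{\log_2\kappa}.
$$
Finally, \eqref{T3}, \eqref{T1} and Caccioppoli's inequality for $v^{p/2}$ give $v(x)^p\le C\int_{\Omega_{2L_1}(x)}v^p$ for $x\in\Omega_{R/2}$. The factor lost in this last step is $(CR^n)^{1/p}$, which is bounded.
\end{proof}

\begin{lemma}\label{lemHar}
If $R\ge C_0$ and $v\ge0$ is a homogeneous solution in $\Omega_{4R}$, then $\sup_{\Omega_R}v\le C\inf_{\Omega_R}v$. Moreover, there is $\beta\in(0,1)$ such that every homogeneous solution in $\Omega_R$ satisfies, for $1\le r\le R$,
\begin{equation}\label{decay}
\osc_{\Omega_r}v\le C\Big(\frac rR\Big)^\beta\osc_{\Omega_R}v,\qquad
\int_{\Omega_r}|\nabla v|^2\le C\Big(\frac rR\Big)^{n-2+2\beta}\int_{\Omega_R}|\nabla v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Adding a small constant, we may assume $\inf v>0$. Let $w=\ln v$. Testing with $\eta^2/v$, where $\eta$ is a cutoff function, gives $\int_\Omega\eta^2|\nabla w|^2\le4\int_\Omega|\nabla\eta|^2$. Hence $\mu_w\le C$ and $|\nabla Tw|\le C$ in $D_{3R}$. Using \eqref{T1}, it also follows that
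$$
\int_{D_{2R}\cap B_r(y)}|\nabla Tw|^2\le Cr^{n-2}\qquad\text{for all }y\in D_{2R},\ r>0 .
$$
Let $V=e^{Tw}$. The John--Nirenberg inequality (see \cite[Theorem 7.21]{GT}, whose proof applies to domains star-shaped with respect to a ball) gives a universal $p\in(0,1)$ such that
\begin{equation}\label{JN}
\fint_{D_{2R}}V^{p}\ \fint_{D_{2R}}V^{-p}\le C .
\end{equation}

Let $x\in\Omega_{3R}$. By \eqref{T2} and the local Harnack inequality at thick points, $|w-Tw(x)|\le C$ on $\overline G\cap B_{10L}(x)$. By Lemma \ref{lemtrap} and \eqref{mp}, applied to $\pm v$, the same bound holds at $x$. Thus $cV\le v\le CV$ in $\Omega_{3R}$.

We claim that
$$
V(y)^{\pm2}\le C\fint_{D_r(y)}V^{\pm2}\qquad\text{whenever }y\in D\text{ and }B_r(y)\subset B_{2R}.
$$
For $r$ larger than a universal constant, apply Lemma \ref{lemMV} to the subsolutions $v^{\pm1}$, and use that $y$ is within distance $L$ of $\Omega$. For smaller $r$, use $|\nabla\ln V|\le C$. Since the claim holds for all radii, the usual interpolation and absorption argument lowers the exponent from $2$ to $p$:
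$$
\sup_{D_R}V^{\pm1}\le C\Big(\fint_{D_{2R}}V^{\pm p}\Big)^{1/p}.
$$
Together with \eqref{JN}, this is the Harnack inequality. Iterating it down to the radius $C_0$ gives the first estimate in \eqref{decay}.

For the second estimate we may assume that $R/r$ is large. Let $a$ be the mean of $Tv$ over $D_{R/2}$. By Lemma \ref{lemT} and the Poincar\'e inequality for $Tv$,
$$
\|v-a\|_{L^2(\Omega_{R/2})}\le CR\|\nabla v\|_{L^2(\Omega_R)} .
$$
Lemma \ref{lemMV} for $|v-a|$ gives $\osc_{\Omega_{R/4}}v\le CR^{1-n/2}\|\nabla v\|_{L^2(\Omega_R)}$. Now apply the oscillation estimate, and then Caccioppoli's inequality in $\Omega_{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Lemma \ref{lemHar} gives \eqref{harnack} and \eqref{holder}. The set $W$ in Lemma \ref{lemB} lies in $B_{3L}(x)$. That lemma and \eqref{decay}, centered at $x$, give \eqref{intgrad}.
\end{proof}

\section{Proof of Proposition \ref{propL}}\label{sec4}

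Now $D$ is bounded and (A3) holds. We normalize $\|\phi\|_{C^\alpha(\partial D)}=1$ before the dilation. After it we have $|\phi|\le1$ and $[\phi]_{C^\alpha}\le\rho^\alpha$.

\subsection{The necks along the outer boundary}

Suppose that $\varepsilon_j=\dist(K_j,\partial D)\le t$. Take coordinates $(x',x_n)$ centered at a point of $\partial D$ nearest to $K_j$, with $e_n$ the inner normal. The cylinder $\{|x'|\le1/20,\ |x_n|\le1/20\}$ is within distance $1/7$ of both $K_0$ and $K_j$. By Lemma \ref{lemgeo}(a), it is at distance more than $1/7$ from every other inclusion, and the cylinders for different $j$ are disjoint. For $r\le1/20$, the part of $\Omega$ in this cylinder with $|x'|<r$ has the form
$$
Z_j(r)=\{|x'|<r,\ g(x')<x_n<f(x')\},
$$
where
$$
c(\varepsilon_j+|x'|^2)\le f-g\le C(\varepsilon_j+|x'|^2),\qquad|\nabla f|+|\nabla g|\le C .
$$
Put $Z_j^0=\overline{Z_j(1/80)}$ and $S_j=Z_j(1/20)\setminus Z_j^0$. The set $S_j$ is uniformly Lipschitz, and it is connected because $n\ge3$.

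By (A3) and Blaschke's rolling theorem, $K_j$ lies in the ball of radius $\Lambda$ tangent to it at $\varepsilon_je_n$. Since $R_1$ is large, it follows that $d_0(y)\ge|y-\varepsilon_je_n|^2/(4\Lambda)$ for $y\in K_j$. Hence $N_{\{0,j\}}\subset B_{C\sqrt t}(0)$, with $C$ independent of $t$. We take $t$ so small that $N_{\{0,j\}}\subset Z_j^0$, and that $\Omega_{t/2}(a)\subset S_j$ for $a=(a',g(a'))$ with $|a'|=1/40$.

Since $D\setminus K_j$ and $S_j$ are connected, so is $D\setminus(K_j\cup Z_j^0)$. This set is therefore contained in $O_{\{0,j\}}$. If $0\notin e$, then $\partial D\subset O_e$, because each point of $\partial D$ lies on a large ball contained in $K_0$. We conclude that
\begin{equation}\label{bdry}
P_{\{0,j\}}\subset Z_j^0,\qquad \overline{P_e}\cap\partial D=\emptyset\ \text{ if }0\notin e,\qquad \partial D\setminus\bigcup_jZ_j^0\subset\overline G .
\end{equation}

\begin{lemma}\label{lemTr}
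Let $\psi\in H^1(\Omega)$ and $x\in\overline D$. Then
\begin{equation}\label{tr1}
\|\psi-T\psi(x)\|_{L^2(\partial D\cap B_1(x))}\le C\mu_\psi(x),\qquad
\|\psi-T\psi(x)\|_{L^2(Z_j(1/20))}\le C\mu_\psi(x),
\end{equation}
the second for each $j$ such that $Z_j(1/20)$ meets $B_1(x)$. For $C_0\le r\le R_1$,
\begin{equation}\label{tr2}
\int_{\partial D\cap B_r(x)}|\psi-a|\le Cr^{n/2}\|\nabla\psi\|_{L^2(\Omega_{3r}(x))},\qquad a=\fint_{D_{2r}(x)}T\psi .
\end{equation}
If $\psi=0$ outside $B_r(x)$, then \eqref{tr2} also holds with $a=0$.
\end{lemma}

\begin{proof}
To prove \eqref{tr1}, assume that $T\psi(x)=0$. Outside the sets $Z_j^0$, the boundary estimate follows from \eqref{bdry}, \eqref{T2} and the local trace inequality. By \eqref{T2} at a point of $\partial D$ with $|x'|=1/40$ and the Poincar\'e inequality in $S_j$, we also have $\|\psi\|_{L^2(S_j)}\le C\mu_\psi(x)$.

In $Z_j(1/20)$ put $\psi_s(y')=\psi\big(y',g(y')+s(f-g)(y')\big)$ for $0\le s\le1$. Let $\eta(y')$ be a cutoff function equal to $1$ for $|y'|\le1/40$ and supported in $|y'|<1/20$. Apply Hardy's inequality
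$$
\int_{\R^{n-1}}w^2\le\frac4{(n-1)^2}\int_{\R^{n-1}}|y'|^2|\nabla w|^2
$$
to $w=\eta\psi_s$, and integrate in $s$. The volume element is $(f-g)\,dy'ds\ge c|y'|^2dy'ds$. Therefore
$$
\int_0^1\!\!\int\eta^2\psi_s^2\,dy'ds\le C\int_{Z_j(1/20)}|\nabla\psi|^2+C\int_{S_j}\psi^2\le C\mu_\psi(x)^2 .
$$
Since $|\psi_0-\psi_s|^2\le\int_g^f|\partial_n\psi|^2dy_n$, both estimates in \eqref{tr1} follow.

Summing \eqref{tr1} over a net, we get $\|\psi-T\psi\|_{L^2(\partial D\cap B_r)}\le C\|\nabla\psi\|_{L^2(\Omega_{3r})}$. The trace inequality in $D_{2r}$ gives $\|T\psi-a\|_{L^2(\partial D\cap B_r)}\le Cr^{1/2}\|\nabla T\psi\|_{L^2(D_{2r})}$. These two bounds imply \eqref{tr2}. If $\psi=0$ outside $B_r$, then $T\psi=0$ in $D_{2r}\setminus B_{3r/2}$. The Poincar\'e inequality then gives $|a|\le Cr^{1-n/2}\|\nabla\psi\|_{L^2(\Omega_{3r})}$.
\end{proof}

\subsection{The pointwise estimate}

We use the following result for one inclusion.

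\begin{thmA}[Li and Zhao {\cite[Theorem 1.5]{LZ}}]
Let $n\ge3$ and $\alpha\in(1-2/n,1)$. Let $D'$ be a bounded $C^2$ domain containing one strictly convex $C^2$ inclusion, which is at a sufficiently small distance $\varepsilon'$ from $\partial D'$ at the origin. Assume that the two boundaries are relatively strictly convex there, so that the gap is comparable to $\varepsilon'+|x'|^2$. Then the solution $w$ of \eqref{main} for this configuration, with data $\phi'$, satisfies
$$
|\nabla w|\le C(\varepsilon'+|x'|^2)^{-1/2}\|\phi'\|_{C^\alpha(\partial D')}
$$
in the narrow region, and $|\nabla w|\le C\|\phi'\|_{C^\alpha(\partial D')}$ outside it. The constants depend on $n$, $\alpha$ and the size, $C^2$ and convexity bounds of the two domains, but not on $\varepsilon'$.
\end{thmA}

Fix a smooth bounded convex domain in $\{x_n>0\}$ which contains $B_{3L}(0)\cap\{x_n>0\}$. Let $D'$ be its image under $(x',x_n)\mapsto(x',x_n+g(x'))$, where $g$ describes $\partial D$. Then $D'$ contains $K_j$, agrees with $D$ in $B_{2L}(0)$, and has uniformly controlled geometry. Extend $\phi$ from $\partial D\cap B_1(0)$ to a function $\phi'$ on $\partial D'$ with mean zero and $\|\phi'\|_{C^\alpha}\le C$. For $t$ small, Theorem A gives a function $w_j$ such that
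\begin{equation}\label{wj}
\begin{gathered}
u-w_j\text{ is harmonic in }Z_j(1/20),\text{ with zero Neumann data on both graphs,}\\
|\nabla w_j|\le C(\varepsilon_j+|x'|^2)^{-1/2}\le C\delta^{-1/2}\quad\text{in }Z_j(1/20).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{propL}]
Fix $x\in\overline D$ and put $M=\mu_u(x)+1$. By \eqref{T2} and local boundedness, $|u-Tu(x)|\le CM$ on $\overline G\cap B_{10L}(x)$. By \eqref{bdry}, a trap containing a point outside $\bigcup_jZ_j^0$ stays away from $\partial D$, so \eqref{mp} applies to $\pm u$ in it. Lemma \ref{lemtrap} therefore gives
\begin{equation}\label{cell}
|u-Tu(x)|\le CM\qquad\text{in }\Omega_{3L}(x)\setminus\bigcup_jZ_j^0 .
\end{equation}

If $x\in\Omega\setminus\bigcup_jZ_j(1/40)$, the set $W$ of Lemma \ref{lemB} misses every $Z_j^0$. In this case \eqref{cell} gives $|\nabla u(x)|\le CM\delta(x)^{-1/2}$. Indeed, we use the local $C^{1,\alpha}$ estimate if $x$ is thick, and Lemma \ref{lemB} otherwise, when $W$ does not meet $\partial D$.

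If $x\in Z_j(1/40)$, then \eqref{cell} and \eqref{wj} show that $u-w_j$ has oscillation at most $CM$ on the lateral boundary of $Z_j(1/30)$. By the maximum principle, the same holds in all of $Z_j(1/30)$. Lemma \ref{lemB} for $u-w_j$, together with \eqref{wj}, again gives $|\nabla u(x)|\le CM\delta(x)^{-1/2}$. Taking $C_0\ge L_1$ and undoing the dilation completes the proof.
\end{proof}

We record a consequence of \eqref{cell}, \eqref{tr1} and \eqref{T1}:
\begin{equation}\label{uTu}
\|u-Tu\|_{L^2(\Omega_1(x))}\le C\big(\mu_u(x)+1\big)\qquad\text{for }x\in\overline D .
\end{equation}

\section{Proof of Proposition \ref{propM}}\label{sec5}

Fix a center $x_0\in\overline D$ and set
$$
E(r)=1+\Big(r^{-n}\int_{\Omega_r(x_0)}|\nabla u|^2\Big)^{1/2}.
$$

\subsection{Arbitrary arrangements}

\begin{proof}[Proof of Proposition \ref{propM}\,(i)]
Only the bound $|\phi|\le1$ is used here. The proof of \eqref{tr2}, with the trace inequality on all of $D$, gives $\int_{\partial D}|u-a|\le CR_1^{n/2}\|\nabla u\|_{L^2(\Omega)}$ for some constant $a$. Since $\int_\Omega|\nabla u|^2=\int_{\partial D}\phi\,(u-a)$, we obtain
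\begin{equation}\label{top}
\|\nabla u\|_{L^2(\Omega)}\le CR_1^{n/2},\qquad E(R_1)\le C .
\end{equation}

For $C_0\le R\le R_1$, let $v$ minimize the Dirichlet energy in $\Omega$ among functions equal to $u$ outside $B_R$. By Lemma \ref{lemTr},
$$
\int_\Omega|\nabla(u-v)|^2=\int_{\partial D}\phi\,(u-v)\le CR^{n/2}\|\nabla(u-v)\|_{L^2(\Omega)} .
$$
Applying \eqref{decay} to $v$, we find $E(\theta R)\le C\theta^{\beta-1}E(R)+C\theta^{-n/2}$ for $1/R\le\theta\le1$. Fix $\theta$ with $C\theta^{\beta/2}\le1$ and iterate, starting from \eqref{top}. This gives $E(C_0)\le CR_1^{1-\beta/2}$, which is the assertion after renaming $\beta/2$ as $\beta$.
\end{proof}

\subsection{Currents that avoid the inclusions}

In this subsection and the next we work with the family of (A4) in $\R^n$, and write $\Omega$ for $\Omega^*$. Let $c_i$ be the barycenter of $K_i$, and set
$$
\psi_i=(1-7d_i)_+,\qquad\psi_*=1-\max_i\psi_i,\qquad
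F(x)=\frac{\psi_*(x)\,x+\sum_i\psi_i(x)\,c_i}{\psi_*(x)+\sum_i\psi_i(x)} .
$$
The denominator is at least $1$, and at each point at most two of the $\psi_i$ are nonzero. Hence $|F(x)-x|+|DF|\le C$. Let $J$ be the adjugate matrix of $DF$. It is bounded and $b\Z^n$-stationary, and near $x$ it is determined by $\Omega\cap B_{2L}(x)$.

\begin{lemma}\label{lemJ}
The columns of $J$ are divergence-free in $\R^n$ and vanish almost everywhere outside $\Omega$. Let $Q$ be a cube of side $\ell\ge1$, and $Q^+$ its $L_1$-neighborhood. Then $|\fint_QJ-I|\le C/\ell$, and every homogeneous solution $v$ in $\Omega\cap Q^+$ satisfies
\begin{equation}\label{JT}
\Big|\int_Q\nabla Tv-\int_{\Omega\cap Q}J^{\mathsf T}\nabla v\Big|\le C\ell^{-1/2}|Q|^{1/2}\|\nabla v\|_{L^2(\Omega\cap Q^+)} .
\end{equation}
\end{lemma}

\begin{proof}
The columns are divergence-free by Piola's identity. On $K_i$ we have $\psi_*=0$, so $F(K_i)$ lies in finitely many segments $[c_i,c_j]$. Thus $DF$ has rank at most $1$ almost everywhere in $K_i$. Since $n-1\ge2$, all its minors of order $n-1$ vanish there.

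Up to sign, the column $Je_n$ corresponds to the form $\dd F_1\wedge\dots\wedge\dd F_{n-1}$. By telescoping, the difference between this form and $\dd x_1\wedge\dots\wedge\dd x_{n-1}$ is the exterior derivative of the bounded form
$$
\sum_{k=1}^{n-1}(-1)^{k-1}(F_k-x_k)\,\dd F_1\wedge\dots\wedge\dd F_{k-1}\wedge\dd x_{k+1}\wedge\dots\wedge\dd x_{n-1}.
$$
The other columns are treated in the same way. Hence $(J-I)e_i=\dv\sigma^i$, with $\sigma^i$ bounded and skew-symmetric.

Let $\eta\in C_c^\infty(Q)$ equal $1$ at distance more than $1$ from $\partial Q$, with $0\le\eta\le1$ and $|\nabla\eta|\le C$. Testing the last identity with $\eta$ gives the bound on the mean of $J$. Next, $\eta v$ has some compactly supported $H^1$ extension to $\R^n$, and $J=0$ outside $\Omega$. Using $|v-Tv|\le C\mu_v$, we get
$$
\int_\Omega\eta\,Je_i\cdot\nabla v=-\int_\Omega v\,Je_i\cdot\nabla\eta
=\int\eta\,Je_i\cdot\nabla Tv+O\Big(\int\mu_v|\nabla\eta|\Big).
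$$
By the skew-symmetry of $\sigma^i$, replacing $Je_i$ by $e_i$ on the right costs at most $C\int|\nabla\eta||\nabla Tv|$. These errors, and those made in removing $\eta$, are integrals of $C(\mu_v+\mathbf 1_\Omega|\nabla v|)$ over a layer of measure at most $C|Q|/\ell$. The Cauchy--Schwarz inequality gives \eqref{JT}.
\end{proof}

By stationarity, $\E\fint_QJ$ is the same for all cubes $Q$ with vertices in $b\Z^n$ and sides parallel to the axes. By the lemma, it equals $I$.

\subsection{The effective conductivity}

For an open cube $Q$, give $L^2(\Omega\cap Q;\R^n)$ the norm $\|V\|_Q^2=|Q|^{-1}\int_{\Omega\cap Q}|V|^2$. Let $\mathcal G(Q)$ and $\mathcal G_0(Q)$ be the closures of the gradients of functions in $C^\infty(\R^n)$ and $C_c^\infty(Q)$, respectively. Let $\Pi_Q$ be the orthogonal projection onto $\mathcal A(Q)=\mathcal G(Q)\ominus\mathcal G_0(Q)$. Each element of $\mathcal A(Q)$ is the gradient of a function that is a homogeneous solution locally in $Q$. Conversely, the gradient of a homogeneous solution in $\Omega\cap Q^+$ belongs to $\mathcal A(Q)$. For $p,q\in\R^n$ define
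$$
V_Q=V_Q(p,q)=\Pi_Q(Jq-p).
$$
The number $\|V_Q\|_Q$ is at most $C(|p|+|q|)$ and depends only on $\Omega\cap Q^+$. It is measurable, since the projections can be computed with countable families of test functions.

Suppose that $Q$ is partitioned into equal cubes $Q'$. The restriction of $V_Q$ belongs to $\mathcal A(Q')$, so $\langle V_{Q'},V_Q\rangle_{Q'}=\langle Jq-p,V_Q\rangle_{Q'}$. Averaging over $Q'$ gives
\begin{equation}\label{subadd}
\avg_{Q'}\|V_{Q'}\|_{Q'}^2-\|V_Q\|_Q^2=\avg_{Q'}\|V_Q-V_{Q'}\|_{Q'}^2\ge0 .
\end{equation}
An \emph{$m$-cube} is a cube $3^mb\,(z+(0,1)^n)$ with $z\in\Z^n$. The next proof follows the strategy of \cite{AS} and \cite[Chapter 2]{AKM}, with $Jq$ in place of a constant flux.

\begin{lemma}\label{lemrate}
There are a deterministic symmetric matrix $\bar A$ with $cI\le\bar A\le I$, and $\gamma_1\in(0,1)$, such that
$$
\vartheta(Q)^2:=\sum_{i=1}^n\|V_Q(e_i,\bar Ae_i)\|_Q^2
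$$
satisfies $\E\,\vartheta(Q)^2\le C3^{-\gamma_1m}$ for every $m$-cube $Q$.
\end{lemma}

\begin{proof}
We have $Jq\perp\mathcal G_0(Q)$ and $p\in\mathcal G(Q)$, so $\langle\Pi_QJq,\Pi_Qp\rangle_Q=\langle Jq,p\rangle_Q$. For an $m$-cube, therefore,
$$
j_m(p,q):=\E\|V_Q\|_Q^2=p\cdot A_mp+q\cdot M_mq-2p\cdot q,
$$
where $A_m\le I$ and $M_m\le CI$ are symmetric matrices. They are nonincreasing in $m$ by \eqref{subadd}. Since $j_m\ge0$, we have $M_m\ge I$ and $A_m\ge M_m^{-1}$. Let $\bar A$ and $\bar M$ be their limits, and put
$$
\Phi_m=\tr(A_m-\bar A)+\tr(M_m-\bar M).
$$

Let $s$ be a large integer, let $m\ge3s$, and put $l=m-s$, $k=m-2s$ and $\tau=\Phi_k-\Phi_m$. Fix a unit vector $p$ and take $q=M_m^{-1}p$. For this pair,
$j_m\le j_{m-1}\le j_k\le j_m+\tau$. We shall prove that $j_m\le C\tau$. Fix an $m$-cube $Q$ and write $V_Q=\nabla v$.

\emph{Step 1. Averages over $l$-cubes.} For a $k$-cube $Q''$ put
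$$
\xi(Q'')=|Q''|^{-1}\int_{\Omega\cap Q''}J^{\mathsf T}V_{Q''}.
$$
Then $\E|\xi|^2\le Cj_k$. Also $\E\,\xi=M_kq-p=(M_k-M_m)q$, so $|\E\,\xi|^2\le C\tau$. Each $\xi(Q'')$ is independent of all but $C$ of the others. An $l$-cube $Q'$ contains $3^{ns}$ of the $k$-cubes, so the average of $\xi$ over them has variance at most $C3^{-ns}j_k$. We compare $\nabla v$ with $V_{Q''}$ by \eqref{subadd}, and obtain
\begin{equation}\label{step1}
\E\avg_{Q'\subset Q}\Big||Q'|^{-1}\int_{\Omega\cap Q'}J^{\mathsf T}\nabla v\Big|^2\le C\tau+C3^{-ns}j_k .
\end{equation}

\emph{Step 2. Caccioppoli's inequality.} Let $Q_0$ and $Q_1$ be concentric with $Q$, with sides $1/3$ and $5/9$ of that of $Q$. Then $Q_0$ is an $(m-1)$-cube, $Q_1$ is a union of $l$-cubes, and $Q_1^+\subset Q$. For $f\in H^1(Q_1)$ with mean zero,
\begin{equation}\label{twoscale}
3^{-2m}\fint_{Q_1}f^2\le C3^{-2s}\fint_{Q_1}|\nabla f|^2+C\avg_{Q'\subset Q_1}\Big|\fint_{Q'}\nabla f\Big|^2 .
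\end{equation}
To see this, solve $-\Delta\psi=f$ in $Q_1$ with zero Neumann data, so that $\|D^2\psi\|_{L^2}+3^{-m}\|\nabla\psi\|_{L^2}\le C\|f\|_{L^2}$. In the identity $\int f^2=\int\nabla f\cdot\nabla\psi$, split $\nabla\psi$ on each $Q'$ into its mean and a remainder. The Poincar\'e inequality for the remainder gives \eqref{twoscale}.

We apply Caccioppoli's inequality to $v-\fint_{Q_1}Tv$, and then use $|v-Tv|\le C\mu_v$, \eqref{twoscale} for $Tv-\fint_{Q_1}Tv$, and \eqref{JT}. Since $m\ge l\ge2s$, the result is
$$
\|\nabla v\|_{Q_0}^2\le C3^{-2s}\|\nabla v\|_Q^2+C\avg_{Q'\subset Q}\Big||Q'|^{-1}\int_{\Omega\cap Q'}J^{\mathsf T}\nabla v\Big|^2 .
$$
By \eqref{subadd}, $\E\|\nabla v-V_{Q_0}\|_{Q_0}^2\le3^n\tau$. Combining these bounds with \eqref{step1},
$$
j_m\le j_{m-1}\le2\,\E\|\nabla v\|_{Q_0}^2+C\tau\le C3^{-2s}j_m+C\tau .
$$
For a sufficiently large universal $s$, we get $j_m\le C\tau$.

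\emph{Step 3. Iteration.} For our choice of $q$ we have $j_m=p\cdot(A_m-M_m^{-1})p$. Moreover,
$$
A_m-M_m^{-1}=(A_m-\bar A)+(\bar A-\bar M^{-1})+(\bar M^{-1}-M_m^{-1}),
$$
and all three terms are nonnegative. Summing over an orthonormal basis of vectors $p$ gives
$$
\Phi_m+\tr(\bar A-\bar M^{-1})\le C(\Phi_{m-2s}-\Phi_m).
$$
Hence $\Phi_m\le C3^{-\gamma_1m}$ and $\bar A=\bar M^{-1}$. It follows that $j_m(e_i,\bar Ae_i)\le\Phi_m$, which proves the lemma.
\end{proof}

If $v$ is a homogeneous solution in $\Omega\cap Q^+$, then $\langle J\bar Ae_i-e_i,\nabla v\rangle_Q=\langle V_Q(e_i,\bar Ae_i),\nabla v\rangle_Q$. With \eqref{JT}, this gives an approximate Ohm's law on cubes of side $\ell$:
\begin{equation}\label{ohm}
\Big|\int_Q\big(\bar A\nabla Tv-\mathbf 1_\Omega\nabla v\big)\Big|\le C\big(\vartheta(Q)+\ell^{-1/2}\big)|Q|^{1/2}\|\nabla v\|_{L^2(\Omega\cap Q^+)} .
\end{equation}
The only properties of $T$ used for \eqref{ohm} are those in Lemma \ref{lemT}. It therefore also holds for the bounded composite and its operator $T$, provided $Q^+\subset\{x\in D:d_0(x)>b\}$.

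Put $r_k=3^{4k}$. For $y\in z+[0,1)^n$ with $z\in\Z^n$, define
$$
\omega_k(y)=3^{-2k/n}+\max\big\{\vartheta(Q):\ Q\text{ is a $2k$-cube meeting }B_{r_k+n}(z)\big\},
$$
and
\begin{equation}\label{defX}
\mathcal X(y)=C_1\exp\Big(C_1\sum_{k\ge0}\omega_k(y)\Big),
\end{equation}
where the universal constant $C_1$ is fixed below. In the periodic case $\vartheta$ is deterministic, so Lemma \ref{lemrate} gives $\mathcal X\le C$.

In the random case we argue as follows. By \eqref{subadd}, the value of $\vartheta^2$ on a $2k$-cube is at most its average over the $3^{nk}$ $k$-cubes inside. These bounded variables split into $C$ families of independent ones. Hoeffding's inequality gives
$$
\PP\big(\vartheta(Q)^2>C3^{-\gamma_1k}+3^{-k}\big)\le C\exp(-c3^{(n-2)k})
$$
for each $2k$-cube $Q$. The definition of $\omega_k$ involves at most $C3^{2nk}$ cubes. Hence there is $\gamma_2>0$ such that the event $\omega_k(y)>C3^{-\gamma_2k}$ has probability at most $C\exp(-c3^k)$. Let $k_*$ be the last index for which this event occurs, or $0$ if there is none. Then $\PP(k_*\ge k)\le C\exp(-c3^k)$. Since $\omega_k\le C$ always, we have $\mathcal X(y)\le C3^{Ck_*}$. This proves \eqref{tail}.

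\subsection{The Lipschitz estimate above the scale of the inclusions}

We return to the solution $u$ of \eqref{main}, and write $\omega_k=\omega_k(x_0)$ and $E_k=E(r_k)$. Let $k_0$ be a large universal integer, and let $K$ be the largest integer with $r_K\le R_1$.

\begin{lemma}\label{lemapp}
For $k_0\le k\le K$ there is $v_k\in H^1(D)$ such that
$$
\dv(\bar A\nabla v_k)=0\ \text{ in }D_{r_k/2},\qquad\nu\cdot\bar A\nabla v_k=\phi\ \text{ on }\partial D\cap B_{r_k/2},
$$
and
$$
\Big(\fint_{D_{r_k/2}}|Tu-v_k|^2\Big)^{1/2}\le C\omega_kr_kE_k .
$$
\end{lemma}

\begin{proof}
Put $r=r_k$, $\ell=3^{2k}b$ and $H=(\bar A\nabla Tu-\mathbf 1_\Omega\nabla u)\mathbf 1_{D_{r/2}}$. Then $\|H\|_{L^2}\le Cr^{n/2}E_k$. Let $\zeta\in H^1(D)$ have mean zero and satisfy
$$
\int_D\bar A\nabla\zeta\cdot\nabla\psi=\int_DH\cdot\nabla\psi\qquad\text{for all }\psi\in H^1(D).
$$
By the weak form of \eqref{main}, $v_k=Tu-\zeta$ solves the required problem.

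We estimate $g=\zeta\mathbf 1_{D_{r/2}}$ by duality. Let $\psi$ solve $-\dv(\bar A\nabla\psi)=g-\fint_Dg$ in $D$, with zero conormal data. The energy, Sobolev and $H^2$ estimates in $D$, in their dilation-invariant forms, give
$$
\|\nabla\psi\|_{L^2}\le C\|g\|_{L^{2n/(n+2)}}\le Cr\|g\|_{L^2},\qquad
\|D^2\psi\|_{L^2}+\|\nabla\psi\|_{L^{2n/(n-2)}}\le C\|g\|_{L^2}.
$$
Moreover $\|g\|_{L^2}^2=\int H\cdot\nabla\psi$.

Consider the $2k$-cubes $Q\subset D_{r/2}$ with $Q^+\subset\{d_0>b\}$. On each of them, \eqref{ohm} and the Poincar\'e inequality give
$$
\Big|\int_QH\cdot\nabla\psi\Big|\le C\omega_k\|\nabla u\|_{L^2(\Omega\cap Q^+)}\|\nabla\psi\|_{L^2(Q)}+C\ell\|H\|_{L^2(Q)}\|D^2\psi\|_{L^2(Q)} .
$$
The rest of $D_{r/2}$ has measure at most $C\ell r^{n-1}$. By H\"older's inequality, it contributes at most $C(\ell r^{n-1})^{1/n}\|H\|_{L^2}\|g\|_{L^2}$. Since $(\ell/r)^{1/n}\le C\omega_k$, summing gives $\|g\|_{L^2}\le C\omega_kr^{1+n/2}E_k$.
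\end{proof}

We now sum the differences of successive approximations, as in Wang's proof of the Schauder estimates \cite{Wa}. For related arguments in homogenization, see \cite{ASh}.

\begin{proof}[Proof of Proposition \ref{propM}\,(ii)]
Let $g_k=\|\nabla v_k\|_{L^\infty(D_{r_k/4})}$. We use the gradient estimate for the constant coefficient Neumann problem, noting that $|\phi|+R_1^\alpha[\phi]_{C^\alpha}\le C$. For $v_K$ it gives $g_K\le CE_K$. The difference $v_k-v_{k+1}$ has zero conormal data, so Lemma \ref{lemapp} gives
$g_k\le g_{k+1}+C(\omega_kE_k+\omega_{k+1}E_{k+1})$. Therefore
\begin{equation}\label{gk}
g_{k+1}\le CE_K+C\sum_{i=k+1}^K\omega_iE_i .
\end{equation}

Let $r=r_k$ with $k_0\le k<K$, and let $a=\fint_{D_{4r}}Tu$. Caccioppoli's inequality for \eqref{main} reads
$$
\int_{\Omega_r}|\nabla u|^2\le\frac C{r^2}\int_{\Omega_{2r}}|u-a|^2+C\int_{\partial D\cap B_{2r}}|u-a| .
$$
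By \eqref{tr2}, the last term is at most $Cr^nE_{k+1}$. Since $4r\le r_{k+1}/4$, estimate \eqref{uTu} and Lemma \ref{lemapp} give
$$
r^{-1-n/2}\|u-a\|_{L^2(\Omega_{2r})}\le Cr^{-1}E_{k+1}+C\omega_{k+1}E_{k+1}+Cg_{k+1}.
$$
We have $r^{-1}\le C\omega_{k+1}$ and $CE_{k+1}^{1/2}\le\frac12E_{k+1}+C$. Combining these bounds with \eqref{gk},
$$
E_k\le\tfrac12E_{k+1}+CE_K+C\sum_{i=k+1}^K\omega_iE_i .
$$
The last sum increases as $k$ decreases. Iterating the inequality therefore removes the term $\frac12E_{k+1}$, at the cost of a larger $C$. The discrete Gronwall lemma now yields
$$
E_{k_0}\le CE_K\exp\Big(C\sum_i\omega_i\Big).
$$
By \eqref{top}, $E_K\le C$. We take $k_0$ so that $r_{k_0}\ge C_0$, and then $C_1$ large in \eqref{defX}. This gives $\mathcal M\le\mathcal X$ at $x_0$, as required.
\end{proof}

\section{Proof of Theorem \ref{thmMain}, Corollary \ref{corB} and Theorem \ref{thmLow}}\label{sec6}

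\begin{proof}[Proof of Theorem \ref{thmMain}]
The pointwise bounds follow from Propositions \ref{propL} and \ref{propM}, and \eqref{per} follows from $\delta\ge\varepsilon$. The dilated domain meets at most $C\rho^{-n}$ unit cubes. By \eqref{tail}, the maximum of $\mathcal X$ over them exceeds $C|\ln\rho|^{1/\gamma}$ with probability at most $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By \eqref{sharp}, only the necks between two balls remain to be considered. Take coordinates centered in such a gap, of width $\varepsilon'$. For $t$ small, the neck lies in the part $|x'|<1/40$ of the narrow region between the two balls. By Lemma \ref{lemgeo}(a), the part $|x'|<1/20$ meets no other $K_i$ and no $Z_j^0$. So \eqref{cell} and Proposition \ref{propM}(ii) bound the oscillation of $u$ there by $C$. According to \cite[Theorem 1.1]{DLY}, a bounded harmonic function in this region with zero Neumann data on both spheres has gradient at most $C(\varepsilon'+|x'|^2)^{(\tau_n-1)/2}$ times its oscillation, for $|x'|<1/40$. Undoing the dilation gives the assertion.
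\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLow}]
We work in the dilated variables and write $\varepsilon'=\varepsilon_j/\rho\le t$. By hypothesis, $|\phi-\phi(z)|\le|\phi(z)|/2$ on the lower boundary of $Z_j(\sqrt{\varepsilon'})$. The flux through this boundary therefore has size at least $c|\phi(z)|(\varepsilon')^{(n-1)/2}$. No flux crosses $\partial K_j$, so the same flux crosses the lateral boundary, whose area is at most $C(\varepsilon')^{n/2}$. Hence $|\nabla u|\ge c|\phi(z)|(\varepsilon')^{-1/2}$ at some point of the lateral boundary.
\end{proof}

\begin{remark}
The same flux balance shows that \eqref{per} needs both $n\ge3$ and some condition such as (A3). Suppose that $\phi=1$ near the inclusions in question. If a flat face of an inclusion is parallel to a flat part of $\partial D$, at distance $\varepsilon$, then a flux of order $\rho^{n-1}$ leaves through an area of order $\rho^{n-2}\varepsilon$. If $n=2$, two discs at distance $\varepsilon$ from each other and from $\partial D$ enclose a region from which a flux of order $\rho$ leaves through three segments of length $\varepsilon$. In both cases $\|\nabla u\|_{L^\infty}\ge c\rho/\varepsilon$.
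\end{remark}

\section{Proof of Theorem \ref{thmTor}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thmTor}]
Let
$$
K=\{x:(|x'|-3)^2+x_n^2\le1\},\qquad\Omega=\R^n\setminus\bigcup_{k\in\Z}\big(K+k(2+\varepsilon)e_n\big).
$$
For $n\ge3$ the inclusions form a stack of solid tori. For $n=2$ they form two columns of discs. In both cases (A1) holds with $\rho=1$ and $\Lambda=8$.

Fix $R\ge10$. Let $\theta$ equal $1$ for $|x'|\le3-\sqrt\varepsilon$, equal $0$ for $|x'|\ge3+\sqrt\varepsilon$, and be affine in $|x'|$ in between. Where $\nabla\theta\neq0$, the gaps have height at most $C\varepsilon$. Hence
$$
\int_{\Omega_{5R}(0)}|\nabla\theta|^2\le C(R)\,\varepsilon^{-1}\cdot\sqrt\varepsilon\cdot\varepsilon=C(R)\sqrt\varepsilon .
$$
Let $u_\varepsilon$ minimize the Dirichlet energy in $\Omega_{5R}(0)$ among functions equal to $\theta$ outside $B_{4R}(0)$. By truncation we may take $0\le u_\varepsilon\le1$. It is a homogeneous solution in $\Omega_{4R}(0)$, and its energy tends to $0$ with $\varepsilon$.

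The sets $B_{5R}\cap\{|x'|<2\}$ and $B_{5R}\cap\{|x'|>4\}$ lie in $\Omega$ and do not depend on $\varepsilon$. Each of their components extends beyond $B_{4R}$. By the Poincar\'e inequality, $u_\varepsilon\to1$ in $L^2$ on the first set and $u_\varepsilon\to0$ in $L^2$ on the second. Since $u_\varepsilon$ is harmonic, $u_\varepsilon(0)\to1$ and $u_\varepsilon(5e_1)\to0$. This contradicts \eqref{harnack}. It also shows that $\osc_{\Omega_6}u_\varepsilon\to1$ while $\osc_{\Omega_R}u_\varepsilon\le1$. As $R$ is arbitrary, this contradicts \eqref{holder}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee and M. Lim, \emph{Optimal estimates for the electric field in two dimensions}, J. Math. Pures Appl. 88 (2007).

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. 332 (2005).

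\bibitem{AD} S. Armstrong and P. Dario, \emph{Elliptic regularity and quantitative homogenization on percolation clusters}, Comm. Pure Appl. Math. 71 (2018).

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

\bibitem{ASh} S. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{AS} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. Smith and K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. 172 (1999).

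\bibitem{BLY} E. Bao, Y.Y. Li and B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations 35 (2010).

\bibitem{BCCV} P. Bella, M. Capoferri, M. Cherdantsev and I. Vel\v{c}i\'c, \emph{Quantitative estimates for high-contrast random media}, arXiv:2502.09493.

\bibitem{BV} E. Bonnetier and M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. 31 (2000).

\bibitem{DLY} H. Dong, Y.Y. Li and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc.; arXiv:2110.11313.

\bibitem{DLY2} H. Dong, Y.Y. Li and Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, J. Math. Pures Appl. 189 (2024).

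\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{FJ} X. Fu and W. Jing, \emph{Convergence rate and uniform Lipschitz estimate in periodic homogenization of high-contrast elliptic systems}, arXiv:2404.11396.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{H} M. Heida, \emph{Stochastic homogenization on randomly perforated domains}, arXiv:2001.10373.

\bibitem{JKO} V. Jikov, S. Kozlov and O. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{LZ} H.G. Li and Y. Zhao, \emph{Optimal boundary gradient estimates for the insulated conductivity problem}, arXiv:2409.15245.

\bibitem{LZ2} H.G. Li and Y. Zhao, \emph{Optimal gradient estimates for insulated conductivity problem: the case of general convex inclusions}, arXiv:2404.17201.

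\bibitem{LN} Y.Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003).

\bibitem{LV} Y.Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000).

\bibitem{LY} Y.Y. Li and Z. Yang, \emph{Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, Math. Ann. 385 (2023).

\bibitem{M} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961).

\bibitem{S} Z. Shen, \emph{Large-scale Lipschitz estimates for elliptic systems with periodic high-contrast coefficients}, Comm. Partial Differential Equations 46 (2021).

\bibitem{Wa} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006).

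\bibitem{W} B. Weinkove, \emph{The insulated conductivity problem, effective gradient estimates and the maximum principle}, Math. Ann. 385 (2023).

\end{thebibliography}

\end{document}
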